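\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\lra}{\longrightarrow}

\title{The Prym map in genus $6$ and the $27$ lines\\ in positive characteristic}
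\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed
field $k$. To a connected \'etale double cover $\tC \to C$ one associates its
Prym variety, a principally polarized abelian variety of dimension $g-1$. This
defines the Prym map
\begin{equation} \label{prymmap}
\cP : \cR_g \lra \cA_{g-1}.
\end{equation}
For $g=6$ both moduli spaces have dimension $15$. Over the complex numbers
$\cP$ is then dominant (Wirtinger \cite{wi}) and of degree $27$ (Donagi and Smith
\cite{ds}). Donagi \cite{do1,do2} explained this number: the tetragonal
construction gives the general fibre the structure of the $27$ lines on a cubic
surface, and the monodromy group is the Weyl group $W(E_6)$.

\bigskip

We ask what remains of these results in characteristic $p>0$. The algebraic theory
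of Mumford \cite{mu1} and Beauville \cite{be} assumes $p \neq 2$, and Prym varieties
in characteristic $2$ have been studied more recently by Ciurca \cite{ci}. To our
knowledge neither the degree of $\cP$ in characteristic $2$ nor its monodromy group
at the primes dividing the order of $W(E_6)$ has been determined in the
literature. There are two difficulties.
\begin{itemize}
\item[(1)] For $p=2$ the general curve of genus $6$ has only $63$ connected
\'etale double covers, instead of $4095$. One could therefore expect most of the
$27$ sheets of $\cP$ to be lost in the reduction.
\item[(2)] For small $p$ the sheets that survive might come together, and the
monodromy group might shrink. For $p=3$ the degree does not even prevent $\cP$
from being purely inseparable.
\end{itemize}
We show that none of this happens. In every characteristic, including $2$, the map
$\cP : \cR_6 \to \cA_5$ is generically \'etale of degree $27$, its monodromy group
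is $W(E_6)$, and the tetragonal construction turns its general fibre into the
configuration of the $27$ lines (Theorem \ref{mainthm}).

\bigskip

The proof takes the complex theorem as its input and studies the reduction of the
$27$ sheets at the generic point of $\cA_5 \otimes k$. A degeneration to a curve whose
dual graph is the Petersen graph shows that at least one sheet has good reduction
(Proposition \ref{dominant}). Degenerate Prym varieties are described in
\cite{abh}, and the method of reading off dominance from a totally degenerate fibre
is the one used in \cite{adfio} for $\cA_6$. Next we show that the tetragonal
construction preserves good reduction, even if the pencil becomes wildly ramified
(Proposition \ref{tetra}). Since the incidence graph of the $27$ lines is connected,
all sheets have good reduction, which settles (1).

\bigskip

For (2) we use the classical model of a curve of genus $6$ on the quintic del Pezzo
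surface (see \cite{sb}) to control the five pencils of degree $4$ (Proposition
\ref{pencils}). The subgroup structure of $W(E_6)$ then determines both the
decomposition group and the inertia group. We end with applications to $2$-adic
reduction and to abelian fivefolds over finite fields (section 6.2).

\section{Preliminaries on double covers}

We fix an algebraically closed field $k$ of characteristic $p>0$. We write
$\Lambda$ for its ring of Witt vectors and $K$ for the fraction field of $\Lambda$.

\subsection{The Prym map over $\ZZ$}

Let $\cR_g$ be the stack over $\ZZ$ of \'etale double covers $\pi : \tC \to C$, where
$C$ and $\tC$ are smooth proper curves with geometrically connected fibres and $C$
has genus $g \geq 2$. We denote the covering involution by $\iota$. An \'etale cover
extends uniquely over an infinitesimal deformation of its base. Hence the map
$\cR_g \to \cM_g$ is \'etale and $\cR_g$ is smooth over $\ZZ$.

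We recall the construction of \eqref{prymmap} in this generality (compare
\cite{ci}). The cotangent map of the norm $\Nm : J\tC \to JC$ is the pull-back of
differentials by $\pi$, which is injective on every fibre. So $\Nm$ is smooth, and
the identity component $P$ of its kernel is an abelian scheme of relative dimension
$g-1$ whose formation commutes with base change. From $1+\iota = \pi^* \circ \Nm$
we see that $\iota = -1$ on $P$. It follows that
\begin{equation} \label{image}
P = (1-\iota) J\tC .
\end{equation}

Let $\lambda : P \to P^\vee$ be the polarization induced by that of $J\tC$. Over
$\cR_g \otimes \QQ$ it kills $P[2]$ and has degree $2^{2g-2}$ \cite{mu1}. For the
universal family $P[2]$ is flat over $\ZZ$, so both properties hold over all of
$\cR_g$. Therefore $\lambda$ is twice a principal polarization (\cite{mu2} \S 23,
Theorem 3), and $\cP$ is defined over $\ZZ$.

\subsection{Moduli spaces}

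We use the following theorem. The Galois group of the function field of
$\cM_g \otimes k$ acts on the \'etale cohomology group $H^1(C,\ZZ/2\ZZ)$ of the geometric
generic curve through the full group
\begin{equation} \label{mono}
H = \mathrm{Sp}_{2g}(\FF_2) \quad \text{if } p \neq 2, \qquad
H = \mathrm{GL}_g(\FF_2) \quad \text{if } p=2.
\end{equation}
The first case is due to Deligne and Mumford (\cite{dm} section 5) and the second
to Ekedahl \cite{ek}. In both cases $H$ is transitive on nonzero vectors, so
$\cR_g \otimes k$ is irreducible. The stacks $\cM_g \otimes k$ and $\cA_g \otimes k$
are irreducible by \cite{dm} and \cite{fc}.

From now on $g=6$. Inside the coarse moduli spaces over $\Lambda$ we consider
three open subspaces:
\begin{itemize}
\item $M$, which parametrizes curves of genus $6$ without non-trivial automorphisms;
\item $R$, which parametrizes connected \'etale double covers of such curves;
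\item $A$, which parametrizes principally polarized abelian varieties of dimension
$5$ with automorphism group $\{\pm 1\}$.
\end{itemize}
Their special fibres are non-empty, by \cite{po} and Torelli's theorem. The
automorphism groups are constant along these loci, so $M$, $R$ and $A$ are smooth over
$\Lambda$, with irreducible fibres of dimension $15$. The space $M$ carries a
universal curve and $R \to M$ is \'etale. By the degree and the monodromy group of
$\cP$ we always mean those of the induced rational map from $R$ to $A$.

\subsection{Valuations}

Let $X$ be smooth over $\Lambda$ with non-empty irreducible fibres. We write $K(X)$
and $k(X)$ for the function fields of its two fibres. The local ring at the generic
point of $X_k$ is a discrete valuation ring. It defines a valuation $v_X$ of $K(X)$
with residue field $k(X)$.

Let $\Omega$ be an algebraic closure of $K(X)$ and $\nu$ an extension of $v_X$ to
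$\Omega$, with valuation ring $\cO_\nu$. We denote by
$$ I_X \subset D_X \subset \Gal(\Omega/K(X)) $$
the inertia group and the decomposition group of $\nu$. We will use two standard facts about a
finite extension $E$ of $K(X)$ and an extension $w$ of $v_X$ to $E$.
\begin{itemize}
\item[(V1)] The $K(X)$-embeddings $E \to \Omega$ under which $\nu$ induces $w$ form
exactly one $D_X$-orbit.
\item[(V2)] Such an embedding is fixed by $I_X$ if and only if $w$ has ramification
index $1$ and separable residue extension.
\end{itemize}

\subsection{The $27$ lines}

Let $\pi: \tC \to C$ be an \'etale double cover of smooth curves over some base, and let
$f : C \to \pp^1$ be finite of degree $4$. The fibres of $f$ define a map from
$\pp^1$ to the symmetric product $C^{(4)}$. We put
\begin{equation} \label{defT}
T = \tC^{(4)} \times_{C^{(4)}} \pp^1 .
\end{equation}
This scheme is finite and flat of degree $16$ over $\pp^1$, and $\iota$ acts on it.

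Over an algebraically closed field of characteristic zero, a general curve of genus
$6$ has exactly five pencils of degree $4$. For each of them $T$ is the disjoint
union of two connected curves $\tC'$ and $\tC''$, each preserved by $\iota$. Their
quotients by $\iota$ define two points of $\cR_6$, which are said to be
\emph{tetragonally related} to $\pi$. The following statement is
proved over the complex numbers in \cite{ds} and in \cite{do2} sections 2 and 4. It
extends to the fields considered here by base change.

\begin{thm}[Donagi--Smith, Donagi] \label{complex}
Let $\Omega$ be an algebraic closure of $K(A)$ and let $\Phi$ be the fibre of the
Prym map over the corresponding $\Omega$-point of $A$.
\begin{enumerate}
\item The set $\Phi$ has $27$ elements and is stable under the tetragonal
construction.
\item The tetragonal relation on $\Phi$ is isomorphic to the incidence relation
between the lines on a smooth cubic surface.
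\item For $x \in \Phi$, each pencil of degree $4$ on the underlying curve gives two
points that form a triangle with $x$. This is a bijection from the five pencils to the
five triangles containing $x$.
\end{enumerate}
\end{thm}

The incidence graph of the $27$ lines is connected. Its automorphism group is
$W = W(E_6)$, of order $51840$. We need the following properties of $W$
\cite{atlas}.
\begin{itemize}
\item[(W1)] The only normal subgroups of $W$ are $1$, $W$ and a simple subgroup
$W^+$ of index $2$. Every proper subgroup of $W^+$ has index at least $27$.
\item[(W2)] The stabilizer of a line is $W(D_5)$. It has orbits of sizes $1,10,16$ on
the lines, and it acts through $\fS_5$ on the five triangles containing the line. Its
intersection with $W^+$ acts on these triangles through the alternating group.
\end{itemize}

\section{A totally degenerate Prym variety}

\begin{prop} \label{dominant}
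The Prym map $\cR_6 \otimes k \to \cA_5 \otimes k$ is dominant.
\end{prop}

We will construct a Prym variety over a valued field whose periods have $15$
rationally independent valuations. The double cover comes from a cover of dual
graphs, so it is \'etale in every characteristic.

Let $L \supset k$ be an algebraically closed field which is complete for a valuation
$\mathrm{val}$, trivial on $k$ and with value group $\RR$. For instance, take the field of
Hahn series. An abelian variety $B$ over $L$ with totally toric reduction is
analytically the quotient of a torus $\mathbb{T}_B$ by a lattice $Y_B$. This description is
functorial in $B$ and compatible with extensions of the complete base field
\cite{bl}. We denote by $\Pi(B) \subset \RR$ the $\QQ$-vector space spanned by the
numbers $\mathrm{val}\,\chi(y)$, where $\chi$ is a character of $\mathbb{T}_B$ and $y \in Y_B$.

\begin{lem} \label{trdeg}
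If $B$ is defined over a subfield of $L$ of transcendence degree $n$ over $k$, then
$\dim_\QQ \Pi(B) \leq n$.
\end{lem}

\begin{proof}
Let $L'$ be the algebraic closure of that subfield in $L$. The toric rank of a
semi-abelian reduction does not change under field extension, so $B$ is already
uniformized over the completion of $L'$. Hence $\Pi(B)$ lies in the value group of
$L'$. Elements with $\QQ$-linearly independent valuations are algebraically
independent over $k$, so this group has dimension at most $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dominant}]
Let $\tG$ be the graph formed by the vertices and edges of the dodecahedron, let
$\iota$ be the antipodal map, and put $\Gamma = \tG/\iota$. Then $\Gamma$ is the
Petersen graph, which is trivalent with $10$ vertices and $15$ edges. Let $C_0$ be
the stable curve of genus $6$ over $k$ with rational components and dual graph
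$\Gamma$. The covering $\tG \to \Gamma$ defines a connected \'etale double cover of $C_0$.

The universal deformation of $C_0$ has base $k[[t_e]]$, with one parameter $t_e$
smoothing each node $e$, and the \'etale cover extends over it. We send the $t_e$ to
elements of $L$ whose valuations $\ell_e$ are positive and $\QQ$-linearly
independent. This gives a point $\tC \to C$ of $\cR_6(L)$. Let $P$ be its Prym variety.

Put $Y = H_1(\tG,\ZZ)$. The Jacobian $J\tC$ is the quotient of
$\mathrm{Hom}(Y,\GG_m)$ by $Y$, compatibly with $\iota$. The embedding of $Y$ is given
by a pairing $q : Y \times Y \to L^*$ which satisfies
\begin{equation} \label{pairing}
\mathrm{val}\, q(\gamma,\gamma') = \sum_{\tilde e} \ell_{e}\,
\gamma_{\tilde e}\, \gamma'_{\tilde e} .
\end{equation}
Here $\tilde e$ runs over the edges of $\tG$, $e$ is its image in $\Gamma$, and
$\gamma_{\tilde e}$ is the coefficient of $\tilde e$ in $\gamma$ (see e.g.
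\cite{br}).

The subvariety $P$ also has totally toric reduction. Suppose that
$\iota\gamma = -\gamma$. By \eqref{image} and functoriality, the period
$2\gamma = (1-\iota)\gamma$ comes from $Y_P$. Moreover any $\gamma' \in Y$ pulls back to
a character of $\mathbb{T}_P$. Hence
\begin{equation} \label{inpi}
\mathrm{val}\, q(\gamma,\gamma') \in \Pi(P) \qquad \text{whenever } \iota\gamma = -\gamma .
\end{equation}

The twelve faces of the dodecahedron form six antipodal pairs $\{F_a, F'_a\}$. We
give all faces the orientation of the sphere. Since $\iota$ reverses this
orientation, the cycle $\gamma_a = \partial F_a + \partial F'_a$ satisfies
$\iota\gamma_a = -\gamma_a$. For $a \neq b$ the face $F_a$ is adjacent to exactly one
of $F_b$ and $F'_b$. So $\gamma_a$ and $\gamma_b$ share exactly two edges, which
they traverse in opposite directions. These two edges lie over a single edge $e(a,b)$ of
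$\Gamma$, and $\{a,b\} \mapsto e(a,b)$ is a bijection onto the $15$ edges of $\Gamma$.
By \eqref{pairing},
$$ \mathrm{val}\, q(\gamma_a,\gamma_b) = -2\,\ell_{e(a,b)} . $$
Thus $\Pi(P)$ contains all the $\ell_e$, by \eqref{inpi}. By Lemma \ref{trdeg} the
moduli point of $P$ has transcendence degree at least $15$ over $k$. It is therefore
the generic point of $\cA_5 \otimes k$.
\end{proof}

In particular the rational map from $R$ to $A$ is defined at the generic point of
$R_k$ and sends it to the generic point of $A_k$. In other words, $v_R$ extends $v_A$.

\section{Pencils of degree $4$}

\subsection{Curves on the quintic del Pezzo surface}

Let $\Sigma$ be the blowing-up of $\pp^2_\Lambda$ at the four standard points. We
write $h$ for the class of a line, $e_1,\dots,e_4$ for the exceptional classes, and
$K_\Sigma$ for the canonical class. The five classes
$$ h-e_1, \quad h-e_2, \quad h-e_3, \quad h-e_4, \quad 2h - e_1-e_2-e_3-e_4 $$
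define conic bundles $\varphi_i : \Sigma \to \pp^1$. Under the isomorphism
$\Sigma \cong \overline{M}_{0,5}$ they are the five forgetful maps. In particular
$\fS_5$ acts on $\Sigma$ and permutes them in the standard way.

Let $U \subset |-2K_\Sigma|$ be the open subscheme of smooth curves. It has relative
dimension $15$ over $\Lambda$. A curve $C$ in $U$ has genus $6$, and each $\varphi_i$
restricts to a morphism $f_i : C \to \pp^1$ of degree $4$.

\begin{lem} \label{delpezzo}
\begin{enumerate}
\item The map $U \to \cM_6 \otimes \Lambda$ is \'etale.
\item For every geometric point $C$ of $U$, the five line bundles $f_i^*\cO(1)$ are
pairwise non-isomorphic.
\item For $C$ general in $U_k$, every geometric fibre of every $f_i$ contains at
least three distinct points.
\end{enumerate}
\end{lem}

\begin{proof}
We work on a geometric fibre of $\Sigma$.

1. The cohomology of $T_\Sigma$ is computed by the evaluation map from
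$H^0(T_{\pp^2})$ to the sum of the tangent spaces at the four points. Both sides have
dimension $8$. The map is injective, because a matrix having the four standard vectors
as eigenvectors is scalar. Hence $H^0(T_\Sigma) = H^1(T_\Sigma) = 0$. By Serre
duality,
$$ H^2(T_\Sigma(-C))^* = H^0(\Omega^1_\Sigma(-K_\Sigma)) = H^0(T_\Sigma) = 0 . $$
It follows that $H^1(T_\Sigma|_C)=0$, so the Kodaira--Spencer map
$H^0(N_{C/\Sigma}) \to H^1(T_C)$ is onto. Its source is the tangent space to the
fibre of $U$, since $H^1(\cO_\Sigma)=0$, and both spaces have dimension $15$.

2. By symmetry it suffices to show that
$\delta = (2h - \sum e_i) - (h-e_1) = h-e_2-e_3-e_4$ has no section on $C$. We have
$H^0(\Sigma,\delta)=0$. The space $H^1(\Sigma,\delta - C)$ is dual to
$H^1(\Sigma, -K_\Sigma-\delta) = H^1(\Sigma, 2h-e_1)$, which also vanishes.

3. A smooth fibre of $\varphi_i$ is a conic in the anticanonical embedding. So
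$H^0(-2K_\Sigma)$ surjects onto the space of binary quartics on that fibre. The
quartics with at most two distinct zeros, together with $0$, form a closed subset of
codimension $2$. The fibres move in one parameter, so a general $C$ avoids this subset
on all smooth fibres. The finitely many singular fibres are reduced, and by Bertini's
theorem a general $C$ meets each of them in four distinct points.
\end{proof}

\subsection{The Galois action on the five pencils}

Let $\Omega$ be an algebraic closure of $K(R)$ and $\nu$ an extension of $v_R$ to
$\Omega$. The inclusion $K(R) \subset \Omega$ defines an $\cO_\nu$-point of $R$, that is,
an \'etale double cover $\tC \to C$ over $\cO_\nu$.

\begin{prop} \label{pencils}
\begin{enumerate}
\item Each of the five pencils of degree $4$ on $C_\Omega$ is given by a finite
morphism $C \to \pp^1_{\cO_\nu}$ all of whose geometric fibres contain at least three
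distinct points.
\item The group $I_R$ acts trivially on the five pencils, and $D_R$ acts through
the full group $\fS_5$.
\end{enumerate}
\end{prop}

\begin{proof}
The field $\Omega$ is also an algebraic closure of $K(M)$, and $\nu$ extends $v_M$.
By Lemma \ref{delpezzo} (1), $K(U)$ is a finite extension of $K(M)$ and $v_U$ extends
$v_M$, with ramification index $1$ and separable residue extension. By (V1) there is a
$K(M)$-embedding $j : K(U) \to \Omega$ which induces $v_U$. It realizes $C$ as a curve
in $\Sigma_{\cO_\nu}$ whose reduction lies over the generic point of $U_k$. By Lemma
\ref{delpezzo} (2) the $f_i$ are the five pencils of $C_\Omega$. Part 1 now follows from
Lemma \ref{delpezzo} (3), since the points of $\pp^1_{\cO_\nu}$ with at most two
geometric preimages form a closed subset which misses the special fibre.

By (V2) the group $I_M$ fixes $j$. So it fixes the five pencils, and so does its
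subgroup $I_R$. Now let $\sigma \in \fS_5$. It acts on $K(U)$ over $K(M)$ and
preserves $v_U$. By (V1) there is an element $\tau \in D_M$ with
$\tau \circ j = j \circ \sigma$. Since $\fS_5$ permutes the $\varphi_i$ in the
standard way, these elements $\tau$ induce all permutations of the five pencils.
Hence $D_M \to \fS_5$ is surjective.

Let $\overline{C}$ be the special fibre of $C$. The group $D_M$ surjects onto the
absolute Galois group of $k(M)$. So it acts on $H^1(\overline{C},\ZZ/2\ZZ)$ through the
full group $H$ of \eqref{mono}. For $g=6$ the group $H$ is simple and is not a
quotient of $\fS_5$. By Goursat's lemma, $D_M \to \fS_5 \times H$ is surjective. The
kernel of $D_M \to H$ therefore still surjects onto $\fS_5$. This kernel fixes the
class of the cover $\tC \to C$, so it is contained in $D_R$.
\end{proof}

\section{Specializing the tetragonal construction}

The next statement makes no assumption on the residue characteristic, and the
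pencil may be wildly ramified.

\begin{prop} \label{tetra}
Let $\pi: \tC \to C$ be an \'etale double cover of smooth proper curves over a scheme
$S$. Let $f : C \to \pp^1_S$ be finite of degree $4$, with at least three distinct
points in every geometric fibre. Then the scheme $T$ of \eqref{defT} is smooth and
proper over $S$ of relative dimension $1$, and $\iota$ acts freely on it.
\end{prop}

\begin{proof}
The scheme $T$ is finite over $\pp^1_S$, and the remaining assertions are local for the
\'etale topology of $\pp^1_S$. On a small enough \'etale neighbourhood $B$ of a
geometric point, the hypothesis on the fibres gives a decomposition
$$ C \times_{\pp^1_S} B = B \sqcup B \sqcup Z , $$
where $Z$ is finite and flat of degree $2$ over $B$. After shrinking $B$ further,
$\pi$ is trivial over each of the three pieces. Both $B$ and $Z$ are smooth curves over
$S$, because $Z$ is \'etale over $C$.

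Let $B'$ be a $B$-scheme. A $B'$-point of $T$ is a relative effective divisor $D$ on
$\tC_{B'}$ whose norm is the divisor $B' \sqcup B' \sqcup Z_{B'}$ of $C_{B'}$. The sum
$D + \iota D$ is the preimage of this divisor under $\pi$. Hence $D$ decomposes along
the sheets of the trivial cover.

Over each of the first two pieces, $D$ amounts to the choice of one of the two
sheets. Over the third it amounts to an ordered decomposition $Z_{B'} = D_+ + D_-$
into relative effective divisors, one for each sheet. In degrees $(2,0)$ and $(0,2)$
there is exactly one such decomposition. In degrees $(1,1)$ the divisor $D_+$ is an
arbitrary section of $Z_{B'} \to B'$, and $D_-$ is the residual divisor. Therefore
\begin{equation} \label{localT}
T \times_{\pp^1_S} B \;\cong\; \{\pm\} \times \{\pm\} \times (B \sqcup B \sqcup Z) ,
\end{equation}
which is a smooth curve over $S$. The involution $\iota$ changes both signs in
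\eqref{localT}, so it has no fixed point.
\end{proof}

\begin{cor} \label{goodred}
Let $\tC \to C$ be the cover over $\cO_\nu$ considered in section 4.2. Then each of the
ten covers tetragonally related to $\tC_\Omega \to C_\Omega$ extends to a point of
$\cR_6(\cO_\nu)$.
\end{cor}

\begin{proof}
Choose one of the five pencils. By Propositions \ref{pencils} (1) and \ref{tetra},
the associated scheme $T$ is smooth and proper over $\cO_\nu$. Its Stein
factorization is finite and \'etale over $\cO_\nu$, hence split, because $\cO_\nu$ is
strictly henselian. So the decomposition $T_\Omega = \tC' \sqcup \tC''$ extends to
$T = T' \sqcup T''$, where $T'$ and $T''$ have geometrically connected fibres. The
involution $\iota$ preserves $T'$ and $T''$, as it does so generically, and it acts
freely on them. The covers $T' \to T'/\iota$ and $T'' \to T''/\iota$ are the required
extensions.
\end{proof}

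\section{The Prym map in characteristic $p$}

\subsection{Degree and monodromy}

\begin{thm} \label{mainthm}
Let $k$ be an algebraically closed field of any characteristic $p>0$.
\begin{enumerate}
\item The Prym map $\cP : \cR_6 \otimes k \to \cA_5 \otimes k$ is generically \'etale
of degree $27$. In other words, $k(R)$ is a separable extension of $k(A)$ of degree $27$.
\item The Galois closure of this extension has group $W(E_6)$.
\item The tetragonal construction \eqref{defT} induces on the geometric generic fibre of
$\cP$ the incidence relation of the $27$ lines on a smooth cubic surface.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Omega$ be an algebraic closure of $K(A)$ and $\nu$ an extension of $v_A$ to
$\Omega$. We identify the fibre $\Phi$ of Theorem \ref{complex} with the set of
$K(A)$-embeddings $K(R) \to \Omega$. The group $\Gal(\Omega/K(A))$ preserves the
tetragonal relation, so it acts on $\Phi$ through $W$. Let
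$$ I \subset G \subset W $$
be the images of $I_A$ and $D_A$. We will show that $G=W$ and $I=1$.

\bigskip

We call $x \in \Phi$ \emph{good} if $\nu$ induces the valuation $v_R$ under the
embedding $x$. By Proposition \ref{dominant} and (V1), the good points form exactly one
$G$-orbit.

We claim that $x$ is good as soon as the corresponding cover extends to a point of
$\cR_6(\cO_\nu)$. Indeed, the Prym map is defined over $\ZZ$. So the reduction of this
cover maps to the reduction of its Prym variety, which lies over the generic point of
$A_k$. As $\cR_6 \otimes k$ is irreducible of dimension $15$, the reduction of the cover
lies over its generic point. Hence $\cO_\nu$ dominates the valuation ring of $v_R$,
which proves the claim.

By the claim and Corollary \ref{goodred}, every neighbour of a good point in the
incidence graph is good. This graph is connected, so all $27$ points are good. Thus
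$G$ is transitive on $\Phi$, and
\begin{equation} \label{unique}
v_R \text{ is the only extension of } v_A \text{ to } K(R).
\end{equation}

\bigskip

Fix $x \in \Phi$ and use it to regard $K(R)$ as a subfield of $\Omega$. The
stabilizers of $x$ in $D_A$ and $I_A$ are then $D_R$ and $I_R$. By Theorem
\ref{complex} (3) and Proposition \ref{pencils} (2), the stabilizer $G_x$ acts through
$\fS_5$ on the five triangles containing $x$, and the stabilizer $I_x$ acts trivially on
them.

It follows that the order of $G$ is divisible by $27 \cdot 120$. So the index of $G$ in
$W$ divides $16$, and $G \cap W^+$ has index at most $16$ in $W^+$. By (W1), $G$
contains $W^+$. By (W2), $G \neq W^+$. Hence $G = W$.

The group $I$ is normal in $G=W$. If it were non-trivial it would contain $W^+$, by
(W1). Then $I_x$ would act non-trivially on the five triangles, by (W2). Hence $I=1$.

\bigskip

Let $N \subset \Omega$ be the Galois closure of $K(R)$ over $K(A)$. We have shown that
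$\Gal(N/K(A))=W$ is the decomposition group of $\nu|_N$, and that the inertia group is
trivial. The residue field of $N$ is therefore Galois over $k(A)$ with group $W$, and
the residue field $k(R)$ of $K(R)$ is the subfield fixed by $W(D_5)$. This proves 1
and 2.

In particular, reduction is a bijection from $\Phi$ onto the geometric generic
fibre of $\cP$ over $k$. The scheme \eqref{defT} commutes with base change, so this
bijection respects the tetragonal construction applied to the five pencils. Part 3 now
follows from Theorem \ref{complex} (2).
\end{proof}

\subsection{Applications}

The first application explains why the missing double covers in characteristic $2$
do not affect the degree.

\begin{cor}
Suppose that $p=2$. Let $\Omega$ be an algebraic closure of $K(M)$, let $\nu$ extend
$v_M$, and let $C$ be the universal curve over $\cO_\nu$. Among the $4095$ connected
\'etale double covers of $C_\Omega$, exactly $63$ have a Prym variety which reduces to the
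generic point of $A_k$. They are the covers which extend to \'etale covers of $C$.
\end{cor}

\begin{proof}
Each cover defines an embedding $K(R) \to \Omega$. The cover extends over $\cO_\nu$ if and
only if $\nu$ induces $v_R$ on $K(R)$. Its Prym variety reduces to the generic point of
$A_k$ if and only if $\nu$ induces $v_A$ on $K(A)$. These two conditions are
equivalent by \eqref{unique}. The special fibre of $C$ is ordinary, so exactly $2^6-1$
covers extend.
\end{proof}

The spaces $R$ and $A$ have natural models over $\FF_p$, which we denote by the
same letters.

\begin{cor}
Fix a prime $p$ and an integer $n \geq 0$. As $q$ tends to infinity through the powers
of $p$, the proportion of points of $A(\FF_q)$ with exactly $n$ preimages in $R(\FF_q)$
tends to the proportion of elements of $W(E_6)$ which fix exactly $n$ of the $27$
lines. In particular this limit does not depend on $p$.
\end{cor}

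\begin{proof}
By Theorem \ref{mainthm} the Prym map is finite and \'etale over a dense open subset
of $A$, with geometric monodromy group $W$. The arithmetic monodromy group normalizes
$W$ in $\fS_{27}$. By (W2) the incidence graph is the only $W$-invariant graph of
valency $10$ on the $27$ points. So the normalizer preserves this graph and equals $W$.
The assertion follows from the Chebotarev density theorem for varieties over finite
fields.
\end{proof}

\begin{rem}
Theorem \ref{mainthm} concerns the generic fibre only. For $p=2$ the proof does not
describe the image of $\cP$, nor the fibres over non-ordinary abelian varieties.
\end{rem}

\begin{thebibliography}{ADFIO}

\bibitem[ABH]{abh} V. Alexeev, Ch. Birkenhake, K. Hulek, \emph{Degenerations of Prym
varieties}, J. Reine Angew. Math. 553 (2002).

\bibitem[ADFIO]{adfio} V. Alexeev, R. Donagi, G. Farkas, E. Izadi, A. Ortega,
\emph{The uniformization of the moduli space of principally polarized abelian
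$6$-folds}, J. Reine Angew. Math. 761 (2020).

\bibitem[At]{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker,
R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[BR]{br} M. Baker, J. Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian
of the skeleton, and lifting meromorphic functions from tropical to algebraic curves},
Int. Math. Res. Not. (2015).

\bibitem[Be]{be} A. Beauville, \emph{Prym varieties and the Schottky problem},
Invent. Math. 41 (1977).

\bibitem[BL]{bl} S. Bosch, W. L\"utkebohmert, \emph{Degenerating abelian varieties},
Topology 30 (1991).

\bibitem[Ci]{ci} T. Ciurca, \emph{Prym varieties and cubic threefolds over $\ZZ$},
preprint, 2024.

\bibitem[DM]{dm} P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves
of given genus}, Publ. Math. IH\'ES 36 (1969).

\bibitem[Do1]{do1} R. Donagi, \emph{The tetragonal construction}, Bull. Amer. Math.
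Soc. 4 (1981).

\bibitem[Do2]{do2} R. Donagi, \emph{The fibers of the Prym map}, in: Curves, Jacobians,
and abelian varieties, Contemp. Math. 136 (1992).

\bibitem[DS]{ds} R. Donagi, R. Smith, \emph{The structure of the Prym map}, Acta Math.
146 (1981).

\bibitem[Ek]{ek} T. Ekedahl, \emph{The action of monodromy on torsion points of
Jacobians}, in: Arithmetic algebraic geometry (Texel, 1989), Progr. Math. 89 (1991).

\bibitem[FC]{fc} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties},
Springer, 1990.

\bibitem[Mu1]{mu1} D. Mumford, \emph{Prym varieties I}, in: Contributions to analysis,
Academic Press, 1974.

\bibitem[Mu2]{mu2} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Po]{po} B. Poonen, \emph{Varieties without extra automorphisms I: curves},
Math. Res. Lett. 7 (2000).

\bibitem[SB]{sb} N. I. Shepherd-Barron, \emph{Invariant theory for $S_5$ and the
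rationality of $M_6$}, Compositio Math. 70 (1989).

\bibitem[Wi]{wi} W. Wirtinger, \emph{Untersuchungen \"uber Thetafunctionen}, Teubner,
1895.

\end{thebibliography}

\end{document}
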